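\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bk}{\mathbf k}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}{\Large\bf
Discreteness of a random measure from its moments:\\ the optimal a priori condition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent
We study when the moments of a random measure on a locally compact Polish space $X$ decide whether it is concentrated on the cone $\mathbb K(X)$ of discrete Radon measures. Kondratiev, Kuna and Lytvynov gave a criterion under two {\it a priori\/} bounds of factorial type. We give an explicit criterion which only assumes that the local masses have determinate Stieltjes moment sequences. No further sequence can be admitted: each indeterminate sequence gives the mass moments of two random measures with identical moment measures, of which one is almost surely discrete and the other is almost surely not. We also find the exact range of validity of the original determinant criterion, and the exact admissible growth of the moments. Finally, without any {\it a priori\/} condition, we characterize the moment sequences all of whose solutions are discrete, and those which have at least one discrete solution.
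}

\section{Introduction}

Throughout, $X$ is a locally compact Polish space and $\mathcal B_c(X)$ is the family of its relatively compact Borel sets. We write $\mathbb M(X)$ for the space of nonnegative Radon measures on $X$ with the vague topology, and $\mathbb Z_+:=\mathbb N\cup\{0\}$. Each $\eta\in\mathbb M(X)$ splits into a diffuse part and an atomic part,
$$\eta=\eta_c+\sum_x s_\eta(x)\delta_x,\qquad s_\eta(x):=\eta(\{x\}).$$
The {\it cone of discrete Radon measures\/} is $\mathbb K(X):=\{\eta\in\mathbb M(X)\mid\eta_c=0\}$. By a {\it random measure\/} we mean a Borel probability measure $\mu$ on $\mathbb M(X)$. We call $\mu$ {\it discrete\/} if $\mu(\mathbb K(X))=1$.

By Kingman's theorem \cite{Kingman}, the diffuse part of a completely random measure is deterministic. Without independence there is no such structure theorem, and one would like to recognize discreteness from the {\it moment measures\/}
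$$M^{(0)}:=1,\qquad M^{(n)}:=\E_\mu\,\eta^{\otimes n},\quad n\in\mathbb N.$$
We say that $\mu$ has {\it finite moments\/} if each $M^{(n)}$ is a Radon measure on $X^n$. This paper treats the following problem: {\it For which random measures does the sequence $M=(M^{(n)})_{n=0}^\infty$ decide whether $\mu$ is discrete, and by what criterion?}

To describe what is known, we need some notation. Let $\Lambda_1\subset\Lambda_2\subset\dotsb$ be fixed compact sets with union $X$. For $\Lambda\in\mathcal B_c(X)$, define the {\it mean diffuse mass\/}
$$d_\mu(\Lambda):=\E_\mu\,\eta_c(\Lambda).$$
Thus $\mu$ is discrete if and only if $d_\mu(\Lambda_l)=0$ for all $l$. Let $\Lambda^{(n)}_{\widehat0}$ and $\Lambda^{(n)}_{\widehat1}$ consist of the points of $\Lambda^n$ whose coordinates are all different and all equal, respectively. For $n,k,i\in\mathbb Z_+$, set
$$m_n^\Lambda:=M^{(n)}(\Lambda^n),\qquad
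r^\Lambda_{k,i}:=M^{(k+1+i)}\big(\Lambda^{(k+1)}_{\widehat1}\times\Lambda^i\big),\qquad r_k^\Lambda:=r^\Lambda_{k,0}.$$

A {\it Stieltjes sequence\/} $r=(r_k)_{k=0}^\infty$ is the moment sequence of a measure on $[0,\infty)$. It is {\it determinate\/} if there is only one such measure on $[0,\infty)$, and {\it indeterminate\/} otherwise. Put
$$\varkappa(r):=\inf\Big\{\sum_{i,j=0}^n r_{i+j}z_iz_j\ \Big|\ n\in\mathbb Z_+,\ z_0=1,\ z_1,\dots,z_n\in\R\Big\}.$$
If all determinants $D_k:=\det[r_{i+j}]_{i,j=0}^k$ are nonzero, the Christoffel formula \cite{A} shows that $\varkappa(r)=0$ is equivalent to
\begin{equation}\label{det}
\sum_{k=1}^\infty(D_{k-1}D_k)^{-1}\big(\det[r_{i+j+1}]_{i,j=0}^{k-1}\big)^2=\infty.
\end{equation}

Kondratiev, Kuna and Lytvynov \cite[Theorem~1]{KKL} solved the problem under the following bounds, imposed for all $\Lambda\in\mathcal B_c(X)$ and $n\in\mathbb N$:
\begin{itemize}
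\item[(C1)] $m_n^\Lambda\le C_\Lambda^n\,n!$\,;
\item[(C2)] $M^{(n)}(\Lambda^{(n)}_{\widehat0})\le(C'_\Lambda)^n\,n!$, where $C'_\Lambda\to0$ as $\Lambda\downarrow\varnothing$.
\end{itemize}
For every $n$, their criterion imposes positivity conditions and a condition of the form \eqref{det} on the restrictions of the moments to the diagonals with $n$ blocks. For $n=1$ the latter condition reads
\begin{equation}\label{H}
\varkappa(r^{\Lambda_l})=0,\qquad l\in\mathbb N.
\end{equation}
Infusino, Kuna and Rota \cite{IKR} and Infusino and Kuna \cite{IK} solved the moment problem on closed semi-algebraic sets of Radon measures under growth conditions of Carleman--Stieltjes type. As noted in \cite{IK}, their method does not cover $\mathbb K(X)$, which is not closed. For more recent analysis on this cone, see \cite{FKKLO}. We are not aware of an earlier improvement of the criterion of \cite{KKL}.

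We drop (C2), and we replace (C1) by
\begin{itemize}
\item[(D)] For each $l\in\mathbb N$, the Stieltjes sequence $m^{\Lambda_l}=(m_n^{\Lambda_l})_{n=0}^\infty$ is determinate.
\end{itemize}
By Carleman's criterion, $\sum_n m_n^{-1/(2n)}=\infty$ implies determinacy, so (C1) implies (D). However, (D) is not a growth condition, since determinate sequences can grow arbitrarily fast, see \cite{Simon}. Define the matrices
$$B_n^\Lambda:=\big([m^\Lambda_{i+j}+m^\Lambda_{i+j+1}]_{i,j=0}^n\big)^{-1}\,[m^\Lambda_{i+j}]_{i,j=0}^n,$$
where the inverse of a singular matrix means its Moore--Penrose inverse.

\begin{theorem}\label{main}
Let $\mu$ be a random measure with finite moments. Let $\Lambda\in\mathcal B_c(X)$ be such that $m^\Lambda$ is determinate. Then the limits
$$c_k^\Lambda:=\lim_{n\to\infty}\sum_{i=0}^n r^\Lambda_{k,i}\,\big((B_n^\Lambda)^k\big)_{i,0}\,,\qquad k\in\mathbb Z_+,$$
exist, they form a Stieltjes sequence, and
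\begin{equation}\label{formula}
d_\mu(\Lambda)=\varkappa(c^\Lambda)=\lim_{N\to\infty}\sum_{k=0}^N(-1)^k\binom Nk c_k^\Lambda.
\end{equation}
Hence, under {\rm(D)}, $\mu$ is discrete if and only if the limit in \eqref{formula} is zero for each $\Lambda=\Lambda_l$.
\end{theorem}

The determinacy assumption is exact.

\begin{theorem}\label{sharp}
Let $\Lambda\in\mathcal B_c(X)$ be uncountable, and let $m$ be any indeterminate Stieltjes sequence with $m_0=1$. Then there exist random measures $\mu_0$ and $\mu_1$, both concentrated on $\{\eta\mid\eta(X\setminus\Lambda)=0\}$, which have the same moment measures of all orders and satisfy
$$m^\Lambda=m,\qquad\mu_0(\mathbb K(X))=1,\qquad\mu_1(\mathbb K(X))=0.$$
\end{theorem}

Thus, {\it in the class of random measures on $\Lambda$ with prescribed mass moments $m$, a moment criterion for discreteness exists if and only if $m$ is determinate.} (On a countable set every measure is discrete.)

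The next theorem says exactly when the original condition \eqref{H} is the right test. It also gives the optimal bound of type (C1), whether or not one keeps (C2). For a nondecreasing sequence $(a_n)_{n=1}^\infty$ of positive numbers, consider the bound
\begin{equation}\label{growth}
m_n^\Lambda\le(C_\Lambda a_n)^n,\qquad n\in\mathbb N,\ \Lambda\in\mathcal B_c(X).
\end{equation}

\begin{theorem}\label{hankel}
{\rm(i)} A random measure with finite moments satisfies \eqref{H} if and only if it is discrete and all the sequences $r^{\Lambda_l}$ are determinate.

{\rm(ii)} If $\sum_na_n^{-1/2}=\infty$, then a random measure which obeys \eqref{growth} is discrete if and only if \eqref{H} holds.

{\rm(iii)} If $\sum_na_n^{-1/2}<\infty$ and $X$ is uncountable, then there exist completely random measures $\mu_0$, $\mu_1$ with the same moment measures, obeying \eqref{growth} and {\rm(C2)}, such that $\mu_0(\mathbb K(X))=1$ and $\mu_1(\mathbb K(X))=0$. For $X=\R^d$ they can be chosen translation invariant.
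\end{theorem}

Condition (C1) corresponds to $a_n=n$. By Theorem~\ref{hankel}, one may take $a_n=n^2\log^2(n+1)$, but not $a_n=n^2\log^{2+\eps}(n+1)$. Moreover, \eqref{H} alone always implies discreteness. The theorem of \cite{KKL} is recovered in Remark~\ref{old}.

With no {\it a priori\/} condition, the set $V(M)$ of all random measures with moment sequence $M$ may contain both discrete and non-discrete members. The most that the moments can then certify is that all of $V(M)$ is discrete. We characterize this property too, by a variational formula instead of a closed one.

Fix a metric for the topology of $X$. For each $j$, choose a finite partition $\mathcal A_j$ of $\Lambda_j$ into nonempty Borel sets ({\it cells\/}) of diameter at most $1/j$, so that each cell of $\mathcal A_j$ is a union of cells of $\mathcal A_{j+1}$. Let $\mathscr P_j$ be the space of real polynomials in the variables $\eta(A)$, $A\in\mathcal A_j$. These variables range over the orthant $[0,\infty)^{\mathcal A_j}$, and $\mathscr P_j\subset\mathscr P_{j+1}$. Define a linear functional $L$ on $\bigcup_j\mathscr P_j$ by $L(1):=1$ and
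$$L\big(\eta(A_1)\dotsm\eta(A_n)\big):=M^{(n)}(A_1\times\dots\times A_n).$$
For $j\ge l$ and $\eps>0$, set
$$F^\eps_{l,j}(\eta):=\sum_{A\in\mathcal A_j,\,A\subset\Lambda_l}\min\{\eta(A),\eps\},\qquad
\omega_{l,j}:=\sum_{A\in\mathcal A_j,\,A\subset\Lambda_l}M^{(2)}\big(A^{(2)}_{\widehat0}\big).$$

\begin{theorem}\label{free}
Let $M$ be the moment sequence of an arbitrary random measure with finite moments. For $l\in\mathbb N$, put
$$u_l:=\inf\big\{L(P)+\eps^{-1}\omega_{l,j}\ \big|\ j\ge l,\ \eps>0,\ P\in\mathscr P_j,\ P\ge F^\eps_{l,j}\big\}.$$
Then $u_l=\max_{\mu\in V(M)}d_\mu(\Lambda_l)$. Hence all members of $V(M)$ are discrete if and only if $u_l=0$ for all $l$. In particular, this condition characterizes discreteness for every random measure which is determined by its moments.
\end{theorem}

Our strategy is as follows. The proof in \cite{KKL} reconstructs a point process in $X\times(0,\infty)$ from its correlation measure, and this is where (C2) enters. We instead use the size-biased distribution of the weights $s_\eta(x)$. This is the one-point measure of \cite{KKL}, but it makes sense for every random measure, and its atom at zero is $d_\mu(\Lambda)$. In Section~\ref{s2} we divide the weights by $1+\eta(\Lambda)$ to make them bounded, and show that (D) allows us to compute the new moments from the old ones. Reductions of a multivariate determinacy question to one variable appear in \cite{BT,PS}.

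Section~\ref{s3} contains the counterexamples. For Theorem~\ref{sharp}, we add a small diffuse part to a random discrete measure, and write the change of each moment measure as a signed combination of moments of empirical measures. A theorem of Berg, Chen and Ismail \cite{BCI} lets us absorb the signed coefficients into the law of the total mass. Theorem~\ref{free} is proved in Section~\ref{s4}. In Section~\ref{s5} we determine when $V(M)$ has at least one discrete member.

\section{Recovering the mean diffuse mass}\label{s2}

We begin with three lemmas on finite-dimensional moment problems, all essentially known. The first is the variational principle of M.~Riesz, cf.\ \cite{A,KP}.

\begin{lemma}\label{riesz}
Let $L$ be a linear functional on $\R[t_1,\dots,t_d]$ such that $L(P)\ge0$ whenever $P\ge0$ on $O:=[0,\infty)^d$. Let $F$ be a bounded continuous function on $O$. Then each of the numbers
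$$\sup\{L(P)\mid P\le F\text{ on }O\},\qquad\inf\{L(P)\mid P\ge F\text{ on }O\}$$
equals $\int F\,d\nu$ for some measure $\nu$ on $O$ which represents $L$.
\end{lemma}

\begin{proof}
Assigning either number to $F$ gives a positive extension of $L$ to the span of $F$ and the polynomials. By the M.~Riesz extension theorem, $L$ extends further to a positive functional on all continuous functions on $O$ of polynomial growth. On compactly supported functions it is given by a measure $\nu$.

Let $f\ge0$ be continuous and of polynomial growth. Choose a polynomial $P\ge(t_1+\dots+t_d)f$, and compactly supported continuous functions $0\le\psi_R\uparrow1$ with $\psi_R=1$ where $t_1+\dots+t_d\le R$. Then $0\le f(1-\psi_R)\le P/R$. Hence $L(f)=\lim_R L(f\psi_R)=\int f\,d\nu$.
\end{proof}

\begin{lemma}\label{deter}
Let $\sigma$ be a measure on $[0,\infty)$ with moment sequence $r$. Then $\sigma(\{0\})\le\varkappa(r)$. If $r$ is determinate, then:
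\begin{itemize}
\item[\rm(i)] $\sigma(\{0\})=\varkappa(r)$;
\item[\rm(ii)] the closure $\mathcal H$ of the polynomials in $L^2((1+t)\,d\sigma(t))$ is invariant under the operator $B$ of multiplication by $(1+t)^{-1}$.
\end{itemize}
\end{lemma}

Part (ii) is contained in the density results of \cite{BT}. We include a short proof.

\begin{proof}
If $p(0)=1$, then $\int p^2\,d\sigma\ge\sigma(\{0\})$, which gives the first claim. Let $r$ be determinate. By Lemma~\ref{riesz}, each bounded continuous function can be approximated in $L^1(\sigma)$ by polynomial majorants and by polynomial minorants. We also use the Markov--Luk\'acs theorem: a polynomial which is nonnegative on $[0,\infty)$ has the form $a^2+tb^2$ with real polynomials $a,b$.

(i) Given $\eps>0$, choose a bounded continuous $f\ge0$ with $f(0)=1$ and $\int f\,d\sigma<\sigma(\{0\})+\eps$. Then choose a polynomial $a^2+tb^2\ge f$ whose integral obeys the same bound. Since $a(0)^2\ge1$, we get $\varkappa(r)\le\int a^2\,d\sigma<\sigma(\{0\})+\eps$.

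(ii) Let $f(t):=(1+t)^{-1}$, and choose a polynomial $p\le f$ with $\int(f-p)\,d\sigma<\eps$. Write $1-(1+t)p=a^2+tb^2$. Evaluating at $t=-1$ gives $a(-1)^2\ge1$. Define a polynomial $q$ by $a/a(-1)=1-(1+t)q$. Then
$$\int(f-q)^2(1+t)\,d\sigma\le\int\frac{a^2}{1+t}\,d\sigma\le\int(f-p)\,d\sigma<\eps.$$
So $f\in\mathcal H$. For any polynomial $g$, the function $Bg-g(-1)f$ is a polynomial, and hence $Bg\in\mathcal H$. As $B$ is a contraction, $B\mathcal H\subset\mathcal H$.
\end{proof}

\begin{lemma}\label{indet}
Let $m$ be an indeterminate Stieltjes sequence. For $n\in\mathbb Z_+$, let $\mathcal I_n$ be the set of $\theta\in\R$ such that $m$ remains a Stieltjes sequence when the single term $m_n$ is replaced by $m_n+\theta$.
\begin{itemize}
\item[\rm(i)] Each $\mathcal I_n$ is an interval. For each $R>0$ there exists $b(R)>0$ such that
$$[-b(R)R^n,\,b(R)R^n]\subset\mathcal I_n\quad\text{for all }n\in\mathbb Z_+.$$
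\item[\rm(ii)] The sequence $m$ has a representing measure on $[0,\infty)$ with an atom at $0$, and one without. In particular, $\varkappa(m)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Stieltjes sequences form a convex set, so $\mathcal I_n$ is an interval. Two different representing measures of $m$ have equal total mass, so they differ on $(0,\infty)$. Hence both $(R^{-j}m_j)_j$ and $(R^{-j-1}m_{j+1})_j$ have more than one representing measure. By \cite[Theorem~1.1]{BCI}, the eigenvalues of all finite Hankel matrices of such a sequence are bounded below by one positive constant. Let $b(R)$ be such a constant for both sequences.

Replacing $m_n$ by $m_n+\theta$ changes at most one antidiagonal of each of these matrices. This perturbation has operator norm at most $|\theta|R^{-n}$. So, for $|\theta|\le b(R)R^n$, all the matrices stay positive semidefinite. By Stieltjes' theorem \cite{Sch}, this means that $\theta\in\mathcal I_n$.

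(ii) Since $-b(1)\in\mathcal I_0$, some representing measure has mass at least $b(1)$ at $0$. On the other hand, the Friedrichs solution of an indeterminate Stieltjes problem is supported in $[\alpha,\infty)$ for some $\alpha>0$, see \cite[Sections~1 and~3]{Simon}.
\end{proof}

We return to a random measure $\mu$ with finite moments. For $x\in\Lambda_j$, let $A_j(x)$ be the cell of $\mathcal A_j$ containing $x$. Then $\eta(A_j(x))\downarrow s_\eta(x)$, so $s_\eta(x)$ is jointly measurable in $(\eta,x)$. Fix $\Lambda\in\mathcal B_c(X)$ and put, with $0^0:=1$,
$$T:=\eta(\Lambda),\qquad S_k:=\int_\Lambda s_\eta(x)^k\,d\eta(x)\le T^{k+1}.$$
By Fubini's theorem, $\eta^{\otimes(k+1)}(\Lambda^{(k+1)}_{\widehat1})=S_k$. Also, $\eta_c$ is the restriction of $\eta$ to $\{s_\eta=0\}$. Therefore
\begin{equation}\label{basic}
r^\Lambda_{k,i}=\E_\mu[T^iS_k],\qquad d_\mu(\Lambda)=\E_\mu\,\eta(\{x\in\Lambda\mid s_\eta(x)=0\}).
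\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
We omit the index $\Lambda$. The law $\tau$ of $T$ has moment sequence $m$. Let $\mathcal H$ and $B$ be as in Lemma~\ref{deter} for $\sigma=\tau$. Let $\operatorname{Pr}_n$ be the orthogonal projection in $\mathcal H$ onto the polynomials of degree at most $n$.

For $p=\sum_{j=0}^nv_jt^j$ and $q=\sum_{j=0}^nw_jt^j$, the equality $q=\operatorname{Pr}_nBp$ in $\mathcal H$ is equivalent to
$$\sum_{j=0}^n(m_{i+j}+m_{i+j+1})w_j=\sum_{j=0}^nm_{i+j}v_j,\qquad i=0,\dots,n.$$
This system is solvable because the projection exists. Hence $w=B_nv$ is a solution, also in the singular case. By iteration,
$$q_{k,n}(t):=\sum_{i=0}^n(B_n^k)_{i,0}\,t^i=(\operatorname{Pr}_nB)^k1\quad\text{in }\mathcal H.$$
By Lemma~\ref{deter}(ii), the contractions $\operatorname{Pr}_nB$ converge strongly to $B$ on $\mathcal H$. So $q_{k,n}\to(1+t)^{-k}$ in $\mathcal H$, and hence in $L^2(\tau)$. Since $S_k\in L^2(\mu)$, formula \eqref{basic} and the Cauchy inequality give
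$$\sum_{i=0}^nr_{k,i}(B_n^k)_{i,0}=\E_\mu[q_{k,n}(T)S_k]\ \longrightarrow\ \E_\mu\int_\Lambda\Big(\frac{s_\eta(x)}{1+T}\Big)^kd\eta(x).$$

Thus $c_k$ exists. It is the $k$-th moment of the finite measure $\gamma$ on $[0,1]$ which is the image of $\chi_\Lambda(x)\,d\eta(x)\,d\mu(\eta)$ under $(\eta,x)\mapsto s_\eta(x)/(1+T)$. By \eqref{basic}, $\gamma(\{0\})=d_\mu(\Lambda)$. As $\gamma$ has compact support, $c$ is determinate, and Lemma~\ref{deter}(i) gives $\gamma(\{0\})=\varkappa(c)$. Finally,
\[\sum_{k=0}^N(-1)^k\binom Nkc_k=\int(1-t)^N\,d\gamma(t)\ \downarrow\ \gamma(\{0\}).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hankel}, (i) and (ii)]
Let $\sigma_\Lambda$ be the image of $\chi_\Lambda(x)\,d\eta(x)\,d\mu(\eta)$ under $(\eta,x)\mapsto s_\eta(x)$. By \eqref{basic}, its moment sequence is $r^\Lambda$, and $\sigma_\Lambda(\{0\})=d_\mu(\Lambda)$. If $r^\Lambda$ is determinate, then $\varkappa(r^\Lambda)=d_\mu(\Lambda)$ by Lemma~\ref{deter}. Otherwise $\varkappa(r^\Lambda)>0$ by Lemma~\ref{indet}. This proves (i).

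For (ii), put $y_k:=(C_\Lambda a_{k+1})^{-1/2}$, so that $\sum_ky_k=\infty$. Since $r_k^\Lambda\le m_{k+1}^\Lambda$,
$$(r_k^\Lambda)^{-1/(2k)}\ge y_k^{1+1/k}\ge\tfrac12(y_k-2^{-k}).$$
So $r^\Lambda$ is determinate by Carleman's criterion, and (ii) follows from (i).
\end{proof}

\begin{remark}\label{old}
The multi-sequences in \cite[Theorem~1]{KKL} are
$$\xi^\Delta_{i_1,\dots,i_n}=\frac1{n!}\,\E_\mu\int_\Delta s_\eta(x_1)^{i_1}\dotsm s_\eta(x_n)^{i_n}\,d\eta^{\otimes n},\qquad\Delta\subset\Lambda^{(n)}_{\widehat0}.$$
They are moments of a measure on $[0,\infty)^n$, so the positivity conditions of that theorem hold for every random measure. If $\mu$ is discrete, the first marginal of this measure has no atom at $0$. Its $i$-th moment is at most $m^\Lambda_{i+n}$, so under (C1) it is determinate and has $\varkappa=0$. This gives the necessity part of that theorem. Its sufficiency part is contained in Theorem~\ref{hankel}(i).
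\end{remark}

\begin{remark}
In Theorem~\ref{main} one cannot replace $c^\Lambda$ by $r^\Lambda$. There are determinate sequences $(m_n)$ for which $(m_{n+1})$ is indeterminate \cite{BT}. If $T\ge0$ has such moments and $x\in\Lambda$, then $\eta=T\delta_x$ is discrete, but $r^\Lambda_k=m_{k+1}$ and so $\varkappa(r^\Lambda)>0$.
\end{remark}

\section{Discrete and non-discrete random measures with the same moments}\label{s3}

We need a form of the polarization identity.

\begin{lemma}\label{polar}
Let $y_1,y_2,\dots$ be independent points with common law $\alpha$, and let $\alpha_N:=N^{-1}\sum_{i=1}^N\delta_{y_i}$. Then, for $n\in\mathbb N$,
$$\alpha^{\otimes n}=\sum_{N=1}^n\ell_{n,N}\,\E\,\alpha_N^{\otimes n},\qquad\ell_{n,N}:=\frac{(-1)^{n-N}N^n}{N!\,(n-N)!}\,,$$
and $|\ell_{n,N}|\le(2e)^n$.
\end{lemma}

\begin{proof}
By inclusion--exclusion,
$$\sum_{I\subset\{1,\dots,n\}}(-1)^{n-|I|}\Big(\sum_{i\in I}\delta_{y_i}\Big)^{\otimes n}=\sum_{\sigma\in\mathfrak S_n}\delta_{y_{\sigma(1)}}\otimes\dots\otimes\delta_{y_{\sigma(n)}},$$
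where $\mathfrak S_n$ is the symmetric group. Take expectations and divide by $n!$. For the bound, note that $|\ell_{n,N}|\le\binom nNn^n/n!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
As an uncountable Borel set, $\Lambda$ carries a diffuse probability measure $\lambda$. Let $x_1,x_2,\dots$ be independent points with law $\lambda$. For a nonempty finite sequence $\bk=(k_1,\dots,k_p)$ of positive integers, put
$$|\bk|:=k_1+\dots+k_p,\qquad\zeta_\bk:=|\bk|^{-1}\sum_{i=1}^pk_i\delta_{x_i}.$$
The set $\mathcal C_n:=\{\bk\mid|\bk|\le n\}$ has $2^n-1$ elements. Let $(J,\mathbf K)$ be independent of the $x_i$, and let it take each value $(n,\bk)$ with $n\in\mathbb N$ and $\bk\in\mathcal C_n$ with probability
$$w_n:=2^{-n}(2^n-1)^{-1}\ge4^{-n}.$$
Define the random probability measures
$$\zeta:=\zeta_{\mathbf K},\qquad\zeta^h:=(1-h)\zeta+h\lambda,\quad h\in[0,1].$$

We first compare the moments of $\zeta^h$ and $\zeta$. A sample of size $N$ from $\zeta^h$ can be generated by labels, as in Kingman's paintbox construction \cite{Kingman2}. Given $\mathbf K$, each draw independently receives the label $i$ with probability $(1-h)K_i/|\mathbf K|$, and is then placed at $x_i$. With the remaining probability $h$ it receives a fresh label, and is placed at a new independent point with law $\lambda$.

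Given all the labels, the points attached to different labels are independent with law $\lambda$. Hence the empirical measure of the sample has the conditional law of $\zeta_\bk$, where $\bk$ lists the multiplicities of the labels in order of first appearance. For $|\bk|=N$, let $p_h(\bk)$ be the probability of the list $\bk$. The event that no fresh label occurs has probability at least $1-Nh$, and on this event the labels are distributed as for $h=0$. Therefore
$$|p_h(\bk)-p_0(\bk)|\le|\bk|\,h.$$

Apply Lemma~\ref{polar} to each realization of $\zeta^h$ and of $\zeta$, take expectations and subtract. We obtain
\begin{equation}\label{diff}
\E(\zeta^h)^{\otimes n}=\E\,\zeta^{\otimes n}+\sum_{\bk\in\mathcal C_n}w_n\,\theta_{n,\bk}(h)\,\E\,\zeta_\bk^{\otimes n},
\end{equation}
where $\theta_{n,\bk}(h):=w_n^{-1}\ell_{n,|\bk|}\,(p_h(\bk)-p_0(\bk))$. With $C:=16e$,
\begin{equation}\label{theta}
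|\theta_{n,\bk}(h)|\le4^n(2e)^n\,nh\le C^nh.
\end{equation}

Next we let $h$ depend on the total mass. By Lemma~\ref{indet}, $m$ has a representing probability measure $\tau$ concentrated on $(0,\infty)$. With $b(\cdot)$ from the same lemma, set
$$h(t):=\min\{1,\,b(C\lceil t\rceil)\}>0,\qquad t>0.$$
By \eqref{theta}, the function $t^n\theta_{n,\bk}(h(t))$ is $\tau$-integrable, and its modulus is at most $b(R)R^n$ with $R=C\lceil t\rceil$. So all its values lie in the interval $\mathcal I_n$, and hence
$$\Theta_{n,\bk}:=\int t^n\theta_{n,\bk}(h(t))\,d\tau(t)\in\mathcal I_n.$$
Thus there is a measure $\tau_{n,\bk}$ on $[0,\infty)$ whose $n$-th moment is $m_n+\Theta_{n,\bk}$ and whose $j$-th moment is $m_j$ for each $j\ne n$. Since $n\ge1$, it is a probability measure.

Let $T_0$ have the conditional law $\tau_{J,\mathbf K}$ given $J$, $\mathbf K$ and the $x_i$. Let $T_1$ have law $\tau$ and be independent of $\zeta$. Define $\mu_0$ and $\mu_1$ as the laws of
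$$\eta_0:=T_0\,\zeta,\qquad\eta_1:=T_1\,\zeta^{h(T_1)}.$$
The measure $\eta_0$ is a finite sum of atoms, whereas $\eta_1$ has the nonzero diffuse part $T_1h(T_1)\lambda$. In the $n$-th moment of $\eta_0$, a correction to $m_n$ occurs only on the event $J=n$. Together with \eqref{diff}, this gives
\begin{align*}
\E\,\eta_0^{\otimes n}&=m_n\,\E\,\zeta^{\otimes n}+\sum_{\bk\in\mathcal C_n}w_n\Theta_{n,\bk}\,\E\,\zeta_\bk^{\otimes n}\\
&=\int t^n\,\E(\zeta^{h(t)})^{\otimes n}\,d\tau(t)=\E\,\eta_1^{\otimes n}.
\end{align*}
Finally, $\eta_1(\Lambda)=T_1$, so $m^\Lambda=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hankel}, (iii)]
Fix a nonzero diffuse Radon measure $\lambda$ on $X$, taking Lebesgue measure if $X=\R^d$. Let $\sigma$ be a measure on $[0,\infty)$ with finite moments $\rho_0,\rho_1,\dots$ Consider the completely random measure
\begin{equation}\label{crm}
\eta=\sigma(\{0\})\lambda+\sum_is_i\delta_{x_i},
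\end{equation}
where $\{(x_i,s_i)\}$ is a Poisson process in $X\times(0,\infty)$ with intensity $d\lambda(x)\,s^{-1}d\sigma(s)$. For bounded measurable $f$ with compact support, the $k$-th cumulant of $\int f\,d\eta$ is $\rho_{k-1}\int f^k\,d\lambda$. Hence
\begin{equation}\label{crmmom}
M^{(n)}=\sum_{\pi}\Big(\prod_{I\in\pi}\rho_{|I|-1}\Big)\lambda_\pi.
\end{equation}
Here $\pi$ runs over the partitions of $\{1,\dots,n\}$, and $\lambda_\pi$ is the image of $\lambda^{\otimes|\pi|}$ under the map which repeats one coordinate over each block. In particular, $M^{(n)}(\Lambda^{(n)}_{\widehat0})=(\rho_0\lambda(\Lambda))^n$, so (C2) holds. It remains to find measures $\sigma_0$, $\sigma_1$ with equal moments such that $\sigma_0(\{0\})=0<\sigma_1(\{0\})$ and \eqref{growth} holds.

We first regularize the sequence $(a_n)$. Put
$$\beta_k:=k^{-1/2}\sum_{i\ge k}i^{1/2}\big(a_i^{-1/2}-a_{i+1}^{-1/2}\big).$$
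Then
$$\sum_k\beta_k\le2\sum_ii\big(a_i^{-1/2}-a_{i+1}^{-1/2}\big)=2\sum_ia_i^{-1/2}<\infty.$$
Multiplying $(a_n)$ by a constant, we may assume that $\sum_k\beta_k\le1$. Moreover, $\beta_k\ge a_k^{-1/2}$ and $k^{1/2}\beta_k$ is nonincreasing. Hence
\begin{equation}\label{beta}
\beta_k^{-2}\le k\,a_n/n,\qquad1\le k\le n.
\end{equation}

As in the proof of the Denjoy--Carleman theorem \cite[Chapter~19]{Rudin}, consider
$$\varphi(y):=\prod_{k=1}^\infty\Big(\frac{\sin\beta_ky}{\beta_ky}\Big)^2.$$
This is the characteristic function of a sum $Z$ of independent uniform random variables, with $|Z|\le2<\pi$. It decays faster than any power. So $(2\pi)^{-1}\sum_{j\in\mathbb Z}\varphi(j)e^{-\mathrm iju}$ is a smooth density of $Z$ modulo $2\pi$, and it vanishes near $u=\pi$. Differentiating at $u=\pi$, we get
$$\sum_{j\in\mathbb Z}(-1)^jj^{2k}\varphi(j)=0,\qquad k\in\mathbb Z_+.$$
Thus the measures
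$$\sigma_0:=\sum_{j\text{ odd}}\varphi(j)\delta_{j^2},\qquad\sigma_1:=\sum_{j\text{ even}}\varphi(j)\delta_{j^2}$$
have the same moments $\rho_k$, while $\sigma_0(\{0\})=0$ and $\sigma_1(\{0\})=1$.

Since $\varphi(j)\le j^{-2k}(\beta_1\dotsm\beta_k)^{-2}$ and $\sum_{j\text{ odd}}j^{-2}<3$, estimate \eqref{beta} gives
$$\rho_{k-1}\le3\,k!\,(a_n/n)^k,\qquad1\le k\le n.$$
Every partition with linearly ordered blocks is obtained by cutting a permutation into segments. Hence $\sum_\pi\prod_{I\in\pi}|I|!\le2^{n-1}n!\le(2n)^n$. Now \eqref{crmmom} yields $m_n^\Lambda\le(2+6\lambda(\Lambda))^na_n^n$.
\end{proof}

\begin{remark}
The determinacy of $r^\Lambda$ is exact in the same sense as that of $m^\Lambda$. Given any indeterminate sequence $r$, use in \eqref{crm} the two measures from Lemma~\ref{indet}(ii), with $\lambda(\Lambda)=1$. This gives a discrete and an almost surely non-discrete completely random measure with equal moment measures and with $r^\Lambda=r$.
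\end{remark}

\section{A characterization without a priori conditions}\label{s4}

In this section and the next, $M$ is a sequence of symmetric measures $M^{(n)}\in\mathbb M(X^n)$ with $M^{(0)}=1$, and $L$ is defined as in the Introduction. We call $L$ {\it positive\/} if $L(P)\ge0$ for all nonnegative $P\in\bigcup_j\mathscr P_j$. This is clearly the case if $V(M)\ne\varnothing$.

Let $\mathscr C_j$ be the space of bounded continuous functions of the variables $\eta(A)$, $A\in\mathcal A_j$. We call a random measure a {\it solution of level $j$} if it represents $L$ on $\mathscr P_j$ and its first moment measure is at most $M^{(1)}$.

\begin{lemma}\label{levels}
{\rm(i)} Let $L$ be positive and $F\in\mathscr C_j$. Then each of the numbers
$$\sup\{L(P)\mid P\in\mathscr P_j,\ P\le F\},\qquad\inf\{L(P)\mid P\in\mathscr P_j,\ P\ge F\}$$
is the expectation of $F$ under some solution of level $j$.

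{\rm(ii)} For all large $j$, let $\mu_j$ be a solution of level $j$. Then there exist $\mu\in V(M)$ and a subsequence along which $\E_{\mu_j}F\to\E_\mu F$ for all $F\in\bigcup_i\mathscr C_i$.
\end{lemma}

\begin{proof}
(i) Take the measure $\nu$ on $[0,\infty)^{\mathcal A_j}$ given by Lemma~\ref{riesz}, and push it forward under $(t_A)\mapsto\sum_At_A\lambda_A$. Here $\lambda_A$ is the normalized restriction of $M^{(1)}$ to $A$, or any probability measure on $A$ if $M^{(1)}(A)=0$. The first moment measure of the image is the restriction of $M^{(1)}$ to $\Lambda_j$.

(ii) For each compact set $K$ we have $\E_{\mu_j}\eta(K)\le M^{(1)}(K)$. Hence $(\mu_j)$ is tight on $\mathbb M(X)$, see \cite{Kallenberg}. Pass to a subsequence which converges weakly to some $\mu$. By Fatou's lemma, the first moment measure of $\mu$ is also at most $M^{(1)}$. So, for a cell $A$ and a compactly supported continuous function $f$,
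$$\E\Big|\eta(A)-\int f\,d\eta\Big|\le\|\chi_A-f\|_{L^1(M^{(1)})}$$
under $\mu$ and under every $\mu_j$. The right-hand side can be made arbitrarily small. Therefore, for each $i$, the law of $(\eta(A))_{A\in\mathcal A_i}$ under $\mu_j$ converges weakly to its law under $\mu$.

The moments of these laws do not depend on $j\ge i$. By uniform integrability, $\mu$ represents $L$ on each $\mathscr P_i$. So $\E_\mu\eta^{\otimes n}$ and $M^{(n)}$ agree and are finite on products of cells. These products, with the empty set, form a countable $\pi$-system which covers $X^n$ and generates its Borel $\sigma$-algebra. Hence $\mu\in V(M)$.
\end{proof}

We next record the properties of $F^\eps_{l,j}\in\mathscr C_j$. The function $g_\eps(t):=\min\{1,\eps/t\}$, with $g_\eps(0):=1$, is nonincreasing and has Lipschitz constant $1/\eps$. We have
$$F^\eps_{l,j}(\eta)=\int_{\Lambda_l}g_\eps\big(\eta(A_j(x))\big)\,d\eta(x)\le\eta(\Lambda_l).$$
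Hence, as $j\to\infty$ and as $\eps\downarrow0$ respectively,
\begin{equation}\label{mono}
F^\eps_{l,j}\ \uparrow\ F_l^\eps:=\int_{\Lambda_l}g_\eps(s_\eta)\,d\eta,\qquad F_l^\eps\ \downarrow\ \eta_c(\Lambda_l).
\end{equation}
Put
$$Q_{l,j}:=\int_{\Lambda_l}\eta(A_j(x))\,d\eta(x)=\sum_{A\in\mathcal A_j,\,A\subset\Lambda_l}\eta(A)^2\in\mathscr P_j.$$
For $l\le i\le j$, the Lipschitz bound gives $F^\eps_{l,j}-F^\eps_{l,i}\le\eps^{-1}(Q_{l,i}-Q_{l,j})$. Since $L(Q_{l,j})=r_1^{\Lambda_l}+\omega_{l,j}$, every solution $\mu_j$ of level $j$ satisfies
\begin{equation}\label{unif}
\E_{\mu_j}F^\eps_{l,j}\le\E_{\mu_j}F^\eps_{l,i}+\eps^{-1}\omega_{l,i},\qquad l\le i\le j.
\end{equation}
Finally, $\omega_{l,j}\downarrow0$ as $j\to\infty$, because the unions of the sets $A^{(2)}_{\widehat0}$ in its definition decrease to $\varnothing$.

\begin{proof}[Proof of Theorem~\ref{free}]
Each $\mu\in V(M)$ is a solution of every level. Let $i\ge l$, and let $P\in\mathscr P_i$ satisfy $P\ge F^\eps_{l,i}$. By \eqref{mono} and \eqref{unif},
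$$d_\mu(\Lambda_l)\le\lim_{j\to\infty}\E_\mu F^\eps_{l,j}\le L(P)+\eps^{-1}\omega_{l,i}.$$
So $d_\mu(\Lambda_l)\le u_l$.

To see that this bound is attained, put $\eps_j:=\omega_{l,j}^{1/2}+1/j$. Then $\eps_j\to0$ and $\omega_{l,j}/\eps_j\to0$. By Lemma~\ref{levels}(i) and the definition of $u_l$, for each $j\ge l$ there is a solution $\mu_j$ of level $j$ with
$$\E_{\mu_j}F^{\eps_j}_{l,j}\ge u_l-\omega_{l,j}/\eps_j.$$
Let $\mu\in V(M)$ be given by Lemma~\ref{levels}(ii). Fix $i\ge l$ and $\eps>0$. For large $j$ we have $\eps_j\le\eps$, and so \eqref{unif} gives
$$u_l-\omega_{l,j}/\eps_j\le\E_{\mu_j}F^\eps_{l,j}\le\E_{\mu_j}F^\eps_{l,i}+\eps^{-1}\omega_{l,i}.$$
Passing to the limit along the subsequence, we get $u_l\le\E_\mu F^\eps_{l,i}+\eps^{-1}\omega_{l,i}$. Now let $i\to\infty$ and then $\eps\downarrow0$. By \eqref{mono} and dominated convergence, $u_l\le d_\mu(\Lambda_l)$.
\end{proof}

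\section{Moment problem on $\mathbb K(X)$}\label{s5}

We finally solve the existence problem on $\mathbb K(X)$ without a growth condition. The result is of Riesz--Haviland type, like Lenard's theorem for point processes \cite{Lenard}. The idea of confining a solution by the expectation of an auxiliary function comes from the truncated realizability problem \cite{KLS,LRM}.

\begin{theorem}\label{exist}
Let $M^{(0)}=1$, and let $M^{(n)}\in\mathbb M(X^n)$, $n\in\mathbb N$, be symmetric. Then $V(M)$ contains a random discrete measure if and only if there exist numbers $\eps_1,\eps_2,\ldots>0$ such that, for all $j\in\mathbb N$ and $P\in\mathscr P_j$,
\begin{equation}\label{cond}
P\le G_j:=\sum_{l=1}^jF^{\eps_l}_{l,j}\quad\text{implies}\quad L(P)\le1.
\end{equation}
\end{theorem}

\begin{proof}
Let $\mu\in V(M)$ be discrete. By \eqref{mono}, we can choose $\eps_l$ with $\E_\mu F_l^{\eps_l}\le2^{-l}$. Then $\E_\mu G_j\le1$, and \eqref{cond} follows.

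Conversely, assume \eqref{cond}. If $P\in\mathscr P_j$ is nonnegative, then $-tP\le G_j$, and so $-tL(P)\le1$, for all $t>0$. Hence $L$ is positive. By Lemma~\ref{levels}(i), there are solutions $\mu_j$ of level $j$ with $\E_{\mu_j}G_j\le1$. Since $G_i\le G_j$ for $i\le j$, Lemma~\ref{levels}(ii) yields $\mu\in V(M)$ with $\E_\mu G_i\le1$ for all $i$. By \eqref{mono} and monotone convergence,
$$\sum_{l=1}^\infty d_\mu(\Lambda_l)\le\sum_{l=1}^\infty\E_\mu F_l^{\eps_l}\le1.$$
The numbers $d_\mu(\Lambda_l)$ are nonnegative and nondecreasing in $l$, so they all vanish.
\end{proof}

\begin{remark}
Theorems~\ref{free} and~\ref{exist} together determine, for every moment sequence, whether all, some or none of its solutions are discrete. Condition \eqref{cond} involves all nonnegative polynomials, whereas the existence result of \cite[Section~4]{KKL} needs only positive definiteness conditions but assumes (C1) and (C2). In this respect Theorem~\ref{exist} complements that result. One can also combine Theorem~\ref{main} or~\ref{hankel} with any existence theorem for random measures, such as those of \cite{IKR,IK}.
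\end{remark}

\end{document}
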